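\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,mathpazo,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\exact}{\mathrm{ex}}
\newcommand{\os}[1]{\|#1\|_{os}}
\newcommand{\nc}[1]{\|#1\|_{nc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A Coin-Tossing Proof of the Regev--Vidick Reduction\\
for Completely Bounded Grothendieck Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem by which Regev and Vidick~\cite{RV14} reduce the
Grothendieck theorems of Pisier--Shlyakhtenko and of Haagerup--Musat to their unweighted
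predecessors. The construction counts heads and tails in tosses of a biased coin, and the main
estimate is one application of Jensen's inequality. We also obtain an explicit constant and a
somewhat better dimension bound.
\end{abstract}

\section{Introduction}

Grothendieck's theorem~\cite{Gro53} describes the bounded bilinear forms on commutative
$C^*$-algebras. Pisier~\cite{Pis78} and Haagerup~\cite{Haa85} removed the commutativity
assumption, and Junge and Pisier~\cite{JP95} treated tracially bounded forms on exact operator
spaces. For jointly completely bounded forms, the corresponding theorems are due to Pisier and
Shlyakhtenko~\cite{PS02} for exact operator spaces, and to Haagerup and Musat~\cite{HM08} for
$C^*$-algebras. The survey~\cite{Pis12} gives a full history.

The last two theorems differ from the earlier ones in that their inequalities contain arbitrary
positive weights $t_i$. The original proofs handle the weights with Type III von Neumann algebras.
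Regev and Vidick~\cite{RV14} showed that tensoring with a matrix algebra is enough to remove them
(see also~\cite[Section~5.3]{PV16}). Their reduction uses the embezzlement state of van Dam and
Hayden~\cite{vDH03}, the unit vector
\begin{equation}\label{eq:phi}
\Phi=\Phi_d:=Z_d^{-1/2}\sum_{k=1}^d \frac{e_k\otimes e_k}{\sqrt k}\in\C^d\otimes\C^d,
\qquad Z_d:=\sum_{k=1}^d\frac1k\le 1+\ln d,
\end{equation}
together with the bilinear form $\phi(a,b):=\langle\Phi,(a\otimes b)\Phi\rangle$ on the space
$M_d$ of complex $d\times d$ matrices. In this note we give a simpler proof of their main theorem.
We state it with the value $4$ for the constant that they leave unspecified.

\begin{theorem}[\cite{RV14}]\label{thm:main}
Let $E$ and $F$ be operator spaces contained in $C^*$-algebras $\cA$ and $\cB$, let
$u:E\times F\to\C$ be bilinear, and let $d\ge1$ be an integer. Given finitely many $x_i\in E$,
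$y_i\in F$ and $t_i>0$, one can find finitely many $\tilde x_j\in E\otimes M_d$ and
$\tilde y_j\in F\otimes M_d$ for which
\begin{equation}\label{eq:cons}
\begin{aligned}
\Big\|\sum_j\tilde x_j\tilde x_j^*\Big\|&\le\Big\|\sum_i x_ix_i^*\Big\|, &\qquad
\Big\|\sum_j\tilde x_j^*\tilde x_j\Big\|&\le\Big\|\sum_i t_i^2\,x_i^*x_i\Big\|,\\
\Big\|\sum_j\tilde y_j\tilde y_j^*\Big\|&\le\Big\|\sum_i t_i^{-2}\,y_iy_i^*\Big\|, &
\Big\|\sum_j\tilde y_j^*\tilde y_j\Big\|&\le\Big\|\sum_i y_i^*y_i\Big\|,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:main}
\Big|\sum_j(u\otimes\phi)(\tilde x_j,\tilde y_j)\Big|\ \ge\ \Big|\sum_i u(x_i,y_i)\Big|
-4\,\frac{\ln\big(1+\max_i\{t_i,t_i^{-1}\}\big)}{1+\ln d}\sum_i|u(x_i,y_i)|.
\end{equation}
\end{theorem}

From~\cite{RV14} we keep the vector $\Phi$ and the idea of tensoring $x_i$ and $y_i$ with
multiples of matrix units, so that \eqref{eq:cons} becomes a bound on row and column sums. What is
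new is the choice of the coefficients and their analysis. In~\cite{RV14} the coefficients come from
``line matrices'', which record the overlaps between two partitions of the half-line. Their pairing
with $\Phi$ is written as an integral involving ceiling functions. This is compared with a smooth
integral, which is evaluated in closed form and then estimated, and a matching upper bound is proved
separately.

Our coefficients are the visiting probabilities of a biased random walk. The row and column sums
are controlled because the walk leaves each row and each column at most once. For the pairing with
$\Phi$, convexity lets us replace the walk by its mean position, and a harmonic sum is all that
remains. No rounding has to be analysed, and $t_i>1$ and $t_i<1$ are treated by the same formula. A
preliminary choice of phases makes the upper bound unnecessary. Matrices of binomial probabilities
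are of course classical: they appear in summability theory, where Hardy~\cite{Har43} computed the
$\ell_p$ norms of a class of matrices that includes the closely related Euler means.

\paragraph{Organization of the paper.}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:gt} deduces the theorems of~\cite{HM08} and~\cite{PS02} along the route
of~\cite{RV14}, with a better bound on $d$. The easy converse inequality is proved in
Appendix~\ref{app:easy}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Given $t>0$, take a coin that shows heads with probability $p$ and tails with probability $q$, where
\[
p:=\frac1{1+t^{-2}},\qquad q:=\frac1{1+t^2},\qquad\text{so that}\qquad p+q=1,\quad p/q=t^2 .
\]
Start at $(1,1)$ and toss the coin repeatedly, moving by $(1,0)$ for each head and by $(0,1)$ for
each tail. Let $w(k,l)$ be the probability that this walk visits $(k,l)$. (Explicitly,
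$w(k,l)=\binom{k+l-2}{k-1}p^{k-1}q^{l-1}$, but we will not need the formula.) Throughout this
section $k$ and $l$ range over $\{1,\dots,d\}$.

\begin{claim}\label{claim:walk}
Let $\sigma:=t+t^{-1}$. Then $\sum_l w(k,l)\le1/p$ for every $k$, $\sum_k w(k,l)\le1/q$ for every
$l$, and
\[
S:=\sqrt{pq}\,\sum_{k,l}\frac{w(k,l)}{\sqrt{kl}}\ \ge\ \ln d-2\ln\sigma .
\]
\end{claim}

\begin{proof}
The walk steps from $(k,l)$ to $(k+1,l)$ with probability $p\,w(k,l)$. For fixed $k$ these events
are disjoint, which gives the first bound. The second is symmetric.

The position $(K_n,L_n)$ after $n$ tosses has mean $(1+pn,1+qn)$, and the positions for
$n=0,\dots,d-1$ are distinct points of $\{1,\dots,d\}^2$. The function
$(a,b)\mapsto1/\sqrt{ab}$ is convex on $(0,\infty)^2$, because its logarithm is. By Jensen's
inequality, and since $1/p$ and $1/q$ are at most $\sigma^2$,
\[
S\ \ge\ \sum_{n=0}^{d-1}\Ex\sqrt{\frac{pq}{K_nL_n}}
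\ \ge\ \sum_{n=0}^{d-1}\frac1{\sqrt{(n+1/p)(n+1/q)}}
\ \ge\ \sum_{n=0}^{d-1}\frac1{n+\sigma^2}
\ \ge\ \ln\frac{d+\sigma^2}{\sigma^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply each $x_i$ by a scalar of modulus one so that $u(x_i,y_i)\ge0$. This does not affect
\eqref{eq:cons}, and it can only increase the right-hand side of~\eqref{eq:main}. Let
$p_i,q_i,w_i,\sigma_i,S_i$ be the quantities above for $t=t_i$. With $e_{kl}$ the matrix units of
$M_d$, define for $j=(i,k,l)$
\[
\tilde x_j:=\sqrt{p_i\,w_i(k,l)}\;x_i\otimes e_{kl},\qquad
\tilde y_j:=\sqrt{q_i\,w_i(k,l)}\;y_i\otimes e_{kl}.
\]
Since $e_{kl}e_{kl}^*=e_{kk}$ and $e_{kl}^*e_{kl}=e_{ll}$, the first two bounds of
Claim~\ref{claim:walk} give
\begin{align*}
\sum_j\tilde x_j\tilde x_j^*&\le\sum_i x_ix_i^*\otimes\Id, &
\sum_j\tilde x_j^*\tilde x_j&\le\sum_i\frac{p_i}{q_i}\,x_i^*x_i\otimes\Id,\\
\sum_j\tilde y_j\tilde y_j^*&\le\sum_i\frac{q_i}{p_i}\,y_iy_i^*\otimes\Id, &
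\sum_j\tilde y_j^*\tilde y_j&\le\sum_i y_i^*y_i\otimes\Id .
\end{align*}
As $p_i/q_i=t_i^2$, this proves~\eqref{eq:cons}. Since $\phi(e_{kl},e_{kl})=1/(Z_d\sqrt{kl})$,
$S_i\ge0$ and $Z_d\le1+\ln d$, the third bound gives
\begin{equation}\label{eq:termwise}
\sum_j(u\otimes\phi)(\tilde x_j,\tilde y_j)\ =\ \sum_i\frac{S_i}{Z_d}\,u(x_i,y_i)
\ \ge\ \sum_i\Big(1-\frac{1+2\ln\sigma_i}{1+\ln d}\Big)\,|u(x_i,y_i)| .
\end{equation}
Finally, $2\le\sigma_i\le1+\max\{t_i,t_i^{-1}\}$, so
$1+2\ln\sigma_i\le4\ln(1+\max\{t_i,t_i^{-1}\})$ and \eqref{eq:main} follows.
\end{proof}

\section{The two Grothendieck theorems}\label{sec:gt}

We now apply Theorem~\ref{thm:main}, using the notation and normalizations of~\cite{RV14}. All
spaces are assumed to be nonzero, and $E\otimes M_d$ carries the norm of the $C^*$-algebra
$\cA\otimes M_d$.

\paragraph{Amplified forms.}
For a bilinear form $u:E\times F\to\C$, let
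$u_d:(E\otimes M_d)\times(F\otimes M_d)\to M_d\otimes M_d$ be the bilinear map with
$u_d(x\otimes a,y\otimes b)=u(x,y)\,a\otimes b$. For a unit vector $\Omega\in\C^d\otimes\C^d$ put
$u_d^\Omega(\cdot,\cdot):=\langle\Omega,u_d(\cdot,\cdot)\Omega\rangle$, so that
$u_d^\Phi=u\otimes\phi$. With $\Psi_d:=d^{-1/2}\sum_{k=1}^d e_k\otimes e_k$, the jointly completely
bounded norm and the tracially bounded norm are
\[
\|u\|_{jcb}:=\sup_d\|u_d\|,\qquad \|u\|_{tb}:=\sup_d\|u_d^{\Psi_d}\| .
\]
Up to the order of the tensor factors, $(u_d^\Phi)_m^{\Psi_m}=u_{dm}^{\Phi\otimes\Psi_m}$. Hence
\begin{equation}\label{eq:amp}
\|u_d^\Phi\|\le\|u_d^\Phi\|_{tb}\le\|u\|_{jcb}.
\end{equation}

\paragraph{Grothendieck values.}
To a finite sequence $(x_i,y_i,t_i)_i$ in $E\times F\times(0,\infty)$ attach the numbers
\[
r:=\Big\|\sum_i x_ix_i^*\Big\|,\quad c:=\Big\|\sum_i t_i^2x_i^*x_i\Big\|,\quad
r':=\Big\|\sum_i t_i^{-2}y_iy_i^*\Big\|,\quad c':=\Big\|\sum_i y_i^*y_i\Big\|,
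\]
and call it \emph{admissible} if $r+c\le2$ and $r'+c'\le2$. Let $\os u$ be the supremum of
$|\sum_i u(x_i,y_i)|$ over admissible sequences, and let $\nc u\le\os u$ be the supremum over those
in which every $t_i$ equals $1$. By a choice of phases, both suprema are unchanged if we use
$\sum_i|u(x_i,y_i)|$ instead.

\paragraph{Comparing rows with columns.}
Let $\eta(E)\in[1,\infty]$ be the least constant such that, for every finite sequence in $E$, each
of $\|\sum_i x_ix_i^*\|^{1/2}$ and $\|\sum_i x_i^*x_i\|^{1/2}$ is at most $\eta(E)$ times the other.
Taking traces shows that $\eta(M_n)\le\sqrt n$.

\medskip
Both applications go through the next lemma. Its second part is obtained in~\cite{RV14} for
$d\ge(2\eta(E)\eta(F)/\eps)^{C/\eps}$, by discarding the terms with very large or very small $t_i$.
We average over $i$ in~\eqref{eq:termwise} instead, which removes $\eps$ from the base.

\begin{lemma}\label{lem:reduce}
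Every bilinear form $u:E\times F\to\C$ satisfies $\os u\le\sup_d\nc{u_d^\Phi}$. If $\os u$,
$\eta(E)$ and $\eta(F)$ are finite, then for all $\eps>0$ and $d\ge(2\eta(E)\eta(F))^{4/\eps}$,
\[
(1-\eps)\os u\le\nc{u_d^\Phi}.
\]
\end{lemma}

\begin{proof}
Let $(x_i,y_i,t_i)_i$ be admissible, and put $v_i:=|u(x_i,y_i)|$ and $\sigma_i:=t_i+t_i^{-1}$.
By~\eqref{eq:cons} the sequence $(\tilde x_j,\tilde y_j,1)_j$ is admissible, so
\eqref{eq:termwise} yields
\begin{equation}\label{eq:loss}
\nc{u_d^\Phi}\ \ge\ \sum_i v_i-\frac1{1+\ln d}\sum_i(1+2\ln\sigma_i)\,v_i .
\end{equation}
Letting $d\to\infty$ proves the first assertion.

For the second, put $\theta:=2\eta(E)\eta(F)\ge2$. By homogeneity, all finite sequences $(a_i)$ in
$E$ and $(b_i)$ in $F$ satisfy
\[
\sum_i|u(a_i,b_i)|\le\frac{\os u}2
\Big(\Big\|\sum_i a_ia_i^*\Big\|+\Big\|\sum_i a_i^*a_i\Big\|\Big)^{1/2}
\Big(\Big\|\sum_i b_ib_i^*\Big\|+\Big\|\sum_i b_i^*b_i\Big\|\Big)^{1/2}.
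\]
For $(a_i,b_i)=(t_ix_i,y_i)$ the two sums in parentheses are at most $2\eta(E)^2c$ and
$2\eta(F)^2c'$. For $(a_i,b_i)=(x_i,t_i^{-1}y_i)$ they are at most $2\eta(E)^2r$ and
$2\eta(F)^2r'$. Adding the two resulting inequalities,
\[
\sum_i\sigma_iv_i\ \le\ \frac\theta2\big(\sqrt{cc'}+\sqrt{rr'}\big)\os u\ \le\ \theta\,\os u .
\]
Since $\ln\sigma_i\le\ln\theta-1+\sigma_i/\theta$ and $\sum_i v_i\le\os u$, it follows that
\[
\sum_i(1+2\ln\sigma_i)\,v_i\ \le\ (2\ln\theta-1)\sum_i v_i+2\os u
\ \le\ (1+2\ln\theta)\os u\ \le\ 4\ln\theta\;\os u .
\]
For $d\ge\theta^{4/\eps}$ the term subtracted in~\eqref{eq:loss} is therefore at most
$\eps\os u$. Now take the supremum over admissible sequences.
\end{proof}

\subsection{The case of \texorpdfstring{$C^*$}{C*}-algebras}

Our first corollary is the theorem of Haagerup and Musat~\cite{HM08}, with a dimension bound.

\begin{corollary}\label{cor:hm}
A jointly completely bounded bilinear form $u:\cA\times\cB\to\C$ on $C^*$-algebras satisfies
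\[
\|u\|_{jcb}\le\os u\le2\|u\|_{jcb}.
\]
If $\eta(\cA)$ and $\eta(\cB)$ are finite, then $(1-\eps)\os u\le2\|u_d^\Phi\|\le2\|u_d\|$ whenever
$\eps>0$ and $d\ge(2\eta(\cA)\eta(\cB))^{4/\eps}$.
\end{corollary}

As in~\cite{RV14}, the input is Haagerup's theorem on bounded forms.

\begin{theorem}[\cite{Haa85}]\label{thm:haagerup}
Every bounded bilinear form $v$ on a product of two $C^*$-algebras satisfies $\nc v\le2\|v\|$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:hm}]
The lower bound on $\os u$ is in Appendix~\ref{app:easy}. By Theorem~\ref{thm:haagerup}
and~\eqref{eq:amp}, $\nc{u_d^\Phi}\le2\|u_d^\Phi\|\le2\|u\|_{jcb}$ for every $d$. The first part of
Lemma~\ref{lem:reduce} gives $\os u\le2\|u\|_{jcb}<\infty$, and the second part then gives the
dimension bound.
\end{proof}

\subsection{The case of exact operator spaces}

The exactness constant $\exact(E)$ is the supremum, over finite-dimensional subspaces
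$E_1\subseteq E$, of $\inf\|T\|_{cb}\|T^{-1}\|_{cb}$, where $T$ ranges over the isomorphisms of
$E_1$ onto subspaces of matrix algebras. The space $E$ is exact if this is finite. Every
finite-dimensional subspace of $E\otimes M_d$ lies in some $E_1\otimes M_d$, so
$\exact(E\otimes M_d)\le\exact(E)$. Our second corollary is the theorem of Pisier and
Shlyakhtenko~\cite{PS02}, in the form given in~\cite{RV14}.

\begin{corollary}\label{cor:ps}
A jointly completely bounded bilinear form $u:E\times F\to\C$ on exact operator spaces satisfies
\[
\|u\|_{jcb}\le\os u\le4\,\exact(E)\,\exact(F)\,\|u\|_{jcb}.
\]
\end{corollary}

This time the input is the theorem of Junge and Pisier (see also~\cite[Section~16]{Pis12}).

\begin{theorem}[\cite{JP95}]\label{thm:jp}
If $E$ and $F$ are exact, then every tracially bounded bilinear form $v:E\times F\to\C$ satisfies
$\nc v\le4\,\exact(E)\,\exact(F)\,\|v\|_{tb}$.
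\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:ps}]
The lower bound is again in Appendix~\ref{app:easy}. Theorem~\ref{thm:jp} applied to $u_d^\Phi$,
together with~\eqref{eq:amp}, gives $\nc{u_d^\Phi}\le4\,\exact(E)\,\exact(F)\,\|u\|_{jcb}$ for every
$d$. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

Regev and Vidick also give a quantitative form of Theorem~\ref{thm:jp}. It rests on random matrix
estimates that are independent of Theorem~\ref{thm:main}, and we do not reprove it. Applying it to
$u_d^\Phi$ and using the second part of Lemma~\ref{lem:reduce} recovers their quantitative form of
Corollary~\ref{cor:ps}.

\appendix

\section{The converse inequality}\label{app:easy}

For completeness we recall from~\cite{RV14} why $\|u\|_{jcb}\le\os u$. Let
$a=\sum_{k,l}a_{kl}\otimes e_{kl}\in E\otimes M_d$ and
$b=\sum_{k,l}b_{kl}\otimes e_{kl}\in F\otimes M_d$ have norm at most one, and let
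$\Omega,\Omega'\in\C^d\otimes\C^d$ be unit vectors. Take Schmidt decompositions and absorb the
changes of basis into $a$ and $b$. We may then assume that $\Omega=\sum_k\lambda_k\,e_k\otimes e_k$
and $\Omega'=\sum_l\mu_l\,e_l\otimes e_l$ and, by continuity, that all $\lambda_k$ and $\mu_l$ are
positive. Then
\[
\langle\Omega,u_d(a,b)\Omega'\rangle=\sum_{k,l}u(\lambda_ka_{kl},\mu_lb_{kl}).
\]
For the sequence $(\lambda_ka_{kl},\,\mu_lb_{kl},\,\mu_l/\lambda_k)_{k,l}$, the numbers $r,c,r',c'$
are the norms of
\[
\sum_k\lambda_k^2\,(aa^*)_{kk},\qquad\sum_l\mu_l^2\,(a^*a)_{ll},\qquad
\sum_k\lambda_k^2\,(bb^*)_{kk},\qquad\sum_l\mu_l^2\,(b^*b)_{ll}.
\]
Each of these is a convex combination of contractions. So the sequence is admissible, and
$|\langle\Omega,u_d(a,b)\Omega'\rangle|\le\os u$.

\end{document}
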